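\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title{On the Feynman Path Integral for Nonrelativistic Quantum Electrodynamics without Space and Amplitude Cut-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract:} Ichinose constructed the broken line path integral for charged particles coupled to finitely many modes of the radiation field, after cutting off the coupling in space and in the field amplitudes. We remove both cut-offs. The action is kept exact, and a Gaussian convergence factor is switched off together with the time step $\rho$. If the strength of this factor lies between $K^*\rho\log(1/\rho)$ and $\sqrt\rho$, the approximations converge in all weighted Sobolev spaces, with an error estimate. Under Ichinose's hypotheses one can take $K^*=0$, so his theorem is a special case. For the physical coupling, convergence fails below a smaller multiple of $\rho\log(1/\rho)$, so the threshold is optimal up to a constant. With a stronger convergence factor we also obtain the Pauli--Fierz dynamics in the whole space, with the singular Coulomb potentials, for all times and all initial states.}

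\section{Introduction}

Functional integrals for nonrelativistic quantum electrodynamics (QED) are well understood in imaginary time (cf.\ \cite{GMM,Hiroshima}). Much less is known in real time. Haba \cite{Haba} represented the evolution over short times through a complex Brownian motion, for analytic potentials and a smoothed Coulomb interaction. Feynman's own prescription \cite{FH} is to integrate $e^{iS}$ over broken line paths and let the mesh tend to zero. For QED it was justified by Ichinose \cite[Theorem 3.1]{I08}, and we know of no later improvement of that theorem.

The field in \cite{I08} is periodic and has finitely many modes. Two further changes of the Lagrangian are needed there. The vector potential is multiplied by a decaying function $g(x)$, and each Fourier coefficient $a$ in it is replaced by a bounded function $\psi(a)$. This excludes the physical coupling $g=1$, $\psi(a)=a$. Later work on classical magnetic fields does not reach that coupling either. In \cite{I19} the derivatives of the vector potential have to be bounded when the scalar potential is quadratic, and in \cite{ACM} the vector potential is linear or is the Fourier transform of a compactly supported measure.

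An oscillatory integral is defined by inserting a convergence factor and then removing it. In \cite{I08} it is removed before the mesh tends to zero. We take the two limits together, and obtain three results.

First, the broken line approximations converge without the cut-offs $g$ and $\psi$, in the same spaces and for the same initial states as in \cite{I08} (Theorem 3.1). On a time step of length $\rho$, a convergence factor of strength $\ep=K^*\rho\log(1/\rho)$ is enough. External magnetic fields need not decay and may grow linearly. When the cut-offs are present, $\ep=0$ is allowed, and we recover Ichinose's theorem under a weaker condition on $\psi$ and with an error of first order in the mesh.

Secondly, the order $\rho\log(1/\rho)$ cannot be lowered (Theorem 3.2). In particular the assertion of \cite{I08}, in which $\ep=0$, becomes false when either cut-off is dropped. So the coupling of the two limits is forced by the model.

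Thirdly, we dispense with the box and with the cut-off of the Coulomb potentials (Theorem 3.3). Here the particles move along broken lines, the field oscillators are solved exactly along each path as in Feynman \cite{F50}, and $\ep$ is a small power of $\rho$.

The ultraviolet cut-off of the coupling remains in all our results. We also leave open whether, for the physical coupling and $\ep=0$, there is convergence on some dense set of initial states.

Several ideas in the proofs are borrowed. Convergence factors and complex masses go back to \cite{F48,Ito,Nelson}. The reduction to stability and consistency of a one-step operator is that of \cite{I99,I08}. The change of variables in Lemma 4.1 comes from \cite{AF,I99}, and a sharp semiclassical norm bound was applied to path integrals in \cite{I19}; it plays the same role for difference schemes \cite{LN}. The exponent $1/6$ in Theorem 3.2 is the familiar loss at a fold (cf.\ \cite{PS}).

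The new point is the following. For one step from $y$ to $z$, put $\sigma=|z-y|^2+\rho^2|y|^2$. The straight line action has caustics, but only where $\sigma$ is bounded below, and there the convergence factor is a large power of $\rho$. For small $\sigma$ the normalized Van Vleck determinant is $1+O(\rho^2+\sigma)$, and a fixed Gaussian compensates for it. The rest of the convergence factor cannot increase an operator norm.

The models are described in \S2 and the theorems are stated in \S3. Theorem 3.1 is proved in \S4--\S7, Theorem 3.2 in \S8, and Theorem 3.3 in \S9.

\section{Preliminaries}

We take $\hbar=c=1$ and write $\jb z=(1+|z|^2)^{1/2}$, $D=-i\partial$. For $r=0,1,2,\dots$ let $B^r(\R^d)$ be the space with norm
\[
\|f\|_{B^r}=\sum_{|\alpha|\le r}\|\jb z^{r-|\alpha|}D^\alpha f\|,
\]
and let $B^{-r}$ be its dual. These are the spaces of \cite{I08}, with equivalent norms. Their intersection is the Schwartz space $\cS$, the embedding $B^{r+1}\subset B^r$ is compact, and $\|f\|_{B^r}^2\le C\|f\|\,\|f\|_{B^{2r}}$.

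Consider $n$ particles $x^{(j)}\in\R^3$ with masses $m_j>0$ and charges $e_j$. For $k\ne0$ let $\vec e_1(k),\vec e_2(k),k/|k|$ be orthonormal.

\medskip\noindent{\bf The model in a box.} Let $|V|$ be the volume of the box. As in \cite[\S3]{I08}, let $\Lambda_1$ and $\emptyset\ne\Lambda_2'\subset\Lambda_3'$ be finite sets of nonzero points of the dual lattice, where $\Lambda_3'$ has $N$ elements and contains at most one of $\pm k$. The field variables are $a=(a^{(\mathrm i)}_{\mathrm lk})\in\R^{4N}$, with $k\in\Lambda_3'$ and $\mathrm i,\mathrm l=1,2$. For real smooth functions $g$ and $\psi$, with $\psi$ odd, put
\[
\tilde A(x,a)=\frac{\sqrt{8\pi}}{|V|}\,g(x)\sum_{k\in\Lambda_2',\,\mathrm l}\Big(\psi(a^{(1)}_{\mathrm lk})\cos k\cdot x+\psi(a^{(2)}_{\mathrm lk})\sin k\cdot x\Big)\vec e_{\mathrm l}(k).
\]
The Lagrangian of \cite{I08}, with external potentials on $[0,T]\times\R^3$, is
\begin{align*}
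\mathcal L={}&\sum_j\Big\{\frac{m_j}2|\dot x^{(j)}|^2+e_j\dot x^{(j)}\cdot\big(\tilde A(x^{(j)},a)+A_\ex(t,x^{(j)})\big)-e_j\phi_\ex(t,x^{(j)})\Big\}\\
&-\frac{2\pi}{|V|}\sum_{k\in\Lambda_1}\sum_{j\ne l}\frac{e_je_l\cos k\cdot(x^{(j)}-x^{(l)})}{|k|^2}\\
&+\sum_{k\in\Lambda_3',\,\mathrm i,\mathrm l}\Big\{\frac{(\dot a^{(\mathrm i)}_{\mathrm lk})^2-|k|^2(a^{(\mathrm i)}_{\mathrm lk})^2}{2|V|}+\frac{|k|}2\Big\}.
\end{align*}
In the variables $z=(\sqrt{m_1}x^{(1)},\dots,\sqrt{m_n}x^{(n)},a/\sqrt{|V|})\in\R^d$, $d=3n+4N$, the Lagrangian and the Hamiltonian take the form
\begin{equation}\label{LH}
\mathcal L=\tfrac12|\dot z|^2+\dot z\cdot\bA(t,z)-W(t,z),\qquad H(t)=\tfrac12\sum_{j=1}^d(D_j-\bA_j)^2+W.
\end{equation}
We use two conditions. In the second, $E_\ex$ and $B_\ex$ are the external electric and magnetic fields, and the $\delta_\alpha$ are positive constants.
\begin{itemize}
\item[(A)] The functions $g$ and $\psi'$ are bounded, with all their derivatives. For all $\alpha$ the functions $\partial_x^\alpha A_\ex$, $\partial_x^\alpha\partial_tA_\ex$, $\partial_x^\alpha\phi_\ex$ are continuous, and
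\[
|\partial_x^\alpha A_\ex|+|\partial_x^\alpha\partial_tA_\ex|+|\partial_x^\alpha\nabla\phi_\ex|\le C_\alpha\jb x.
\]
\item[(B)] In addition to (A), $\psi$ is bounded and $|\partial^\alpha g|\le C_\alpha\jb x^{-1-\delta_\alpha}$ for all $\alpha$. For $\alpha\ne0$, $\partial_x^\alpha A_\ex$ and $\partial_x^\alpha E_\ex$ are bounded and $|\partial_x^\alpha B_\ex|\le C_\alpha\jb x^{-1-\delta_\alpha}$.
\end{itemize}
The physical coupling satisfies (A). The estimates assumed in Theorems 3.1 and 3.3 of \cite{I08} imply those in (B); there the derivatives of $\psi$ must also decay. Under (A) we have, for all $\alpha$,
\begin{equation}\label{growth}
|\partial_z^\alpha\bA|+|\partial_z^\alpha\partial_t\bA|+|\partial_z^\alpha\nabla W|\le C_\alpha\jb z.
\end{equation}

\medskip\noindent{\bf The model in the whole space} (cf.\ \cite{Spohn}). Let $\mathcal F$ be the boson Fock space over $L^2(\R^3\times\{1,2\})$. Inner products are antilinear in the first entry. Let $\omega=|k|$, $H_f=d\Gamma(\omega)$, $F=H_f+1$, and let $\Phi(h)$ be the Segal field operator, so that $[\Phi(h),\Phi(h')]=i\,\mathrm{Im}(h,h')$. For $h$ supported in a fixed ball we have the standard relations
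\begin{gather}
\|\Phi(h)^ju\|\le C\|\omega^{-1/2}h\|^j\,\|F^{j/2}u\|\quad(j=1,2),\label{field}\\
[H_f,e^{i\Phi(h)}]=e^{i\Phi(h)}\big(\Phi(i\omega h)+\tfrac12(h,\omega h)\big).\label{weyl}
\end{gather}
Let $\varphi(k)$ be real, even, bounded and of compact support, and put $G(x)=\varphi(k)\omega^{-1/2}e^{-ik\cdot x}\vec e_{\mathrm l}(k)$. For this model we set $d=3n$, $z=(\sqrt{m_j}x^{(j)})_j$ and
\[
\bG(z)=\big(e_jm_j^{-1/2}G(x^{(j)})\big)_j,\qquad \bA(z)=\Phi(\bG(z)),\qquad W(z)=\sum_{j<l}\frac{e_je_l}{|x^{(j)}-x^{(l)}|}.
\]
The inner products $(\bG_j(z),\bG_l(y))$ are real, so all the $\bA_j(z)$ commute. Let $H_0$ be the operator on $L^2(\R^d;\mathcal F)$ given by the form
\[
\tfrac12\sum_j\|(D_j-\bA_j)f\|^2+\|H_f^{1/2}f\|^2 .
\]
By \eqref{field}, the norm $\|f\|_+=\|(H_0+1)^{1/2}f\|$ is equivalent to $\|\nabla f\|+\|F^{1/2}f\|$. Hardy's inequality gives
\begin{equation}\label{hardy}
\|W(\cdot-\xi)f\|+\big\||\nabla W(\cdot-\xi)|^{1/2}f\big\|\le C\|\nabla f\|\qquad(\xi\in\R^d).
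\end{equation}
Hence the Pauli--Fierz Hamiltonian $H=H_0+W$ is self-adjoint on the domain of $H_0$, and $\|e^{-itH}f\|_+\le C\|f\|_+$ for all $t$.

\section{Main results}

We begin with the model in a box. For $\rho=t-s>0$ let $S(t,s;z,y)$ be the action of the straight line from $y$ at time $s$ to $z$ at time $t$. For $\ep\ge0$ and $f\in\cS$ we define the \emph{fundamental operator} by
\begin{equation}\label{fund}
\cC_\ep(t,s)f(z)=\Big(\frac{1+i\ep}{2\pi i\rho}\Big)^{d/2}\int e^{iS(t,s;z,y)}\,e^{-\frac\ep2\left(|z-y|^2/\rho+\rho|y|^2\right)}f(y)\,dy,
\end{equation}
and put $\cC_\ep(s,s)=I$. Take a subdivision $\Delta:0=\tau_0<\dots<\tau_\nu=T$ with steps $\rho_l=\tau_l-\tau_{l-1}$ and mesh $|\Delta|=\max\rho_l$, and take numbers $\ep_l\ge0$. For $\tau_{l-1}\le t\le\tau_l$ put
\begin{equation}\label{prod}
\cC_\Delta(t)=\cC_{\ep_l}(t,\tau_{l-1})\,\cC_{\ep_{l-1}}(\tau_{l-1},\tau_{l-2})\cdots\cC_{\ep_1}(\tau_1,0).
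\end{equation}
If all $\ep_l>0$, then $\cC_\Delta(T)f(z)$ is an absolutely convergent integral of $e^{iS(q)}f(q(0))$ over the broken lines $q$ ending at $z$. Its convergence factor is a Riemann sum version of $\exp\{-\frac12\int\ep\,(|\dot q|^2+|q|^2)dt\}$. If all $\ep_l=0$ and the factors are bounded, it is the oscillatory integral (3.8) of \cite{I08}, by (9.1) and (9.2) there.

\begin{thm}
Assume (A). There are constants $\rho^*>0$ and $K^*\ge0$, with $K^*=0$ if (B) holds, for which the following is true. Let $|\Delta|\le\rho^*$,
\begin{equation}\label{range}
K^*\rho_l\log(1/\rho_l)\le\ep_l\le\sqrt{\rho_l}\qquad(l=1,\dots,\nu),
\end{equation}
and $r=0,1,2,\dots$.

(1) The operators $\cC_\Delta(t)$ are bounded on $B^r$, uniformly in $\Delta$, $(\ep_l)$ and $t$.

(2) For every $f\in B^r$, $\cC_\Delta(t)f$ converges in $B^r$ as $|\Delta|\to0$, uniformly in $t\in[0,T]$. The limit $u(t)=U(t,0)f$ does not depend on $(\ep_l)$. It belongs to $C([0,T];B^r)\cap C^1([0,T];B^{r-2})$ and solves $i\partial_tu=H(t)u$, $u(0)=f$.

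(3) For $f\in B^{r+3}$,
\[
\|\cC_\Delta(t)f-U(t,0)f\|_{B^r}\le C_r\max_l(\rho_l+\ep_l)\,\|f\|_{B^{r+3}}.
\]
\end{thm}

\begin{rem}
With the smallest $\ep_l$ allowed, the error is $O(|\Delta|\log(1/|\Delta|))$ under (A) and $O(|\Delta|)$ under (B). Under (A) the proof uses only \eqref{LH} and \eqref{growth}, so it applies to every Lagrangian of that form.
\end{rem}

\begin{rem}
The path integral without constraints in \cite[Theorem 3.2]{I08} has further integrations over the scalar potential. By (9.13) there, they are Fresnel integrals that do not involve $g$, $\psi$ or the path, and they cancel their normalizing constants. So Theorem 3.1 holds for that integral too.
\end{rem}

The next theorem shows that the lower bound in \eqref{range} is of the right order.

\begin{thm}
Assume (A), $A_\ex=0$, $\phi_\ex=0$ and $e_1\ne0$.

(1) Let $\psi(\theta)=\theta$ and let $g=1$ near the origin. There are $C_0>0$ and $c_r>0$ such that for every small $\rho$ some nonzero $f\in C_0^\infty$ satisfies
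\begin{equation}\label{lower}
\|\cC_\ep(\rho,0)f\|_{B^r}\ge c_r\,\rho^{-1/6}e^{-C_0\ep/\rho}\|f\|_{B^r}\qquad(0\le\ep\le1,\ r=0,1,\dots).
\end{equation}

(2) In the same situation let $K_*=1/(7C_0)$ and $\ep_l=\ep(\rho_l)$, where $0\le\ep(\rho)\le K_*\rho\log(1/\rho)$ for small $\rho$. Then for each $r$ the following statement is false: the operators $\cC_{\ep(\rho)}(\rho,0)$ are bounded on $B^r$ for small $\rho$, and $\cC_\Delta(T)f\to U(T,0)f$ in $B^r$ as $|\Delta|\to0$, for all $T>0$ and $f\in B^r$.

(3) If $g\equiv1$ and $\psi\not\equiv0$, the conclusions of (1) and (2) hold for $\ep=0$ and $r=0$.
\end{thm}

\begin{rem}
In the arXiv version of \cite{I19}, Theorem 2.1 and Remark 2.3 allow an alternative hypothesis (2.12), which requires decay only of the derivatives of $\partial_tB$. Read literally, that remark would give $L^2$ stability for $g\equiv1$, bounded $\psi$ and $\ep=0$. Part (3) shows that it cannot hold in this generality. We use no result of \cite{I19}.
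\end{rem}

We turn to the model in the whole space. Let $q$ be the straight line from $y$ to $z$ on $[0,\rho]$. Let $\cU(z,y)$ be the value at time $\rho$ of the unitary solution of
\begin{equation}\label{forced}
i\partial_t\,\cU_t=\big(H_f-\dot q\cdot\bA(q(t))\big)\cU_t,\qquad\cU_0=I.
\end{equation}
This is the amplitude of the field oscillators forced by the path. Explicitly, with $h_t=\int_0^te^{i\tau\omega}\dot q\cdot\bG(q(\tau))d\tau$,
\[
\cU_t=e^{-itH_f}e^{i\Phi(h_t)}\exp\Big\{\frac i2\int_0^t\mathrm{Im}(h_\tau,\dot h_\tau)d\tau\Big\}.
\]
For $\ep>0$ and $\lambda=1+i\ep$ put
\begin{equation}\label{K}
\cK_\ep(\rho)f(z)=\Big(\frac\lambda{2\pi i\rho}\Big)^{d/2}\int e^{i\int_0^\rho\left(\lambda|\dot q|^2/2-W(q)\right)dt}\,\cU(z,y)\,e^{-\ep\rho H_f/\lambda}f(y)\,dy,
\end{equation}
and $\cK_\Delta=\cK_{\ep_\nu}(\rho_\nu)\cdots\cK_{\ep_1}(\rho_1)$. The action in \eqref{K} is finite for almost all $(z,y)$.

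\begin{thm}
There are constants $K'\ge1$ and $C$, independent of $T$, with the following property. Let $K'\rho_l^{1/(3n+6)}\le\ep_l\le1$ for all $l$, and put $\gamma=\sum_l\ep_l\rho_l$. Then $\|\cK_\Delta\|\le e^{\gamma/2}$ and
\[
\|\cK_\Delta f-e^{-iTH}f\|\le C\sqrt\gamma\,e^{\gamma/2}\|f\|_+
\]
for $f$ in the form domain of $H$. In particular $\cK_\Delta f\to e^{-iTH}f$ for every $f\in L^2(\R^{3n};\mathcal F)$ as $\max\ep_l\to0$.
\end{thm}

We do not claim that the exponent $1/(3n+6)$ is optimal.

\section{Preliminaries for the proof of Theorem 3.1}

\begin{lem}
Let $\Psi(z,y)$ be real and smooth, with bounded derivatives of orders $\ge2$ and with $\|\partial_z\partial_y\Psi\|\le1/2$. Let $p(z,y)$ be a square matrix, bounded with all its derivatives. Put $J=\det(I-\partial_z\partial_y\Psi)$. For $0<h\le1$ the operator
\[
Xf(z)=(2\pi h)^{-d/2}\int e^{i(|z-y|^2/2+\Psi(z,y))/h}p(z,y)f(y)\,dy
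\]
satisfies $\|X\|^2\le\sup(\|p\|^2/J)+Ch$ on $L^2$. The constant depends only on the dimensions and on finitely many of the bounds.
\end{lem}

\begin{proof}
We use the following standard fact (cf.\ \cite[Chapters 4 and 13]{Zworski}). If a matrix $b(x,\xi,y)$ is bounded with all its derivatives, then the operator with kernel $(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}b\,d\xi$ has norm at most $\sup\|b(x,\xi,x)\|+Ch$. Indeed, by the Calder\'on--Vaillancourt theorem it differs by $O(h)$ from the anti-Wick quantization of $b(x,\xi,x)$.

By a cut-off and Fatou's lemma we may assume that $p$ has compact support. The kernel of $X^*X$ is $(2\pi h)^{-d}\int e^{i(x-y)\cdot\xi/h}p(z,x)^*p(z,y)\,dz$, where
\[
\xi=z-\frac{x+y}2-\int_0^1(\partial_y\Psi)(z,y+\theta(x-y))\,d\theta.
\]
Since $\|\partial\xi/\partial z-I\|\le1/2$, the map $z\mapsto\xi$ is a diffeomorphism of $\R^d$, and its inverse $z(x,\xi,y)$ has bounded derivatives of orders $\ge1$. Take $\xi$ as the variable of integration. The resulting $b$ is bounded with all its derivatives and equals $p^*p/J$ for $x=y$.
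\end{proof}

From here to \S7 we treat two cases together: \emph{case A}, where only (A) is assumed, and \emph{case B}, where (B) is assumed and $K^*=0$. The constants $\rho^*\le1/e$ and $K^*$ are fixed in Proposition 5.1. We call $(t,s,\ep)$ \emph{admissible} if
\[
0<\rho=t-s\le\rho^*,\qquad0<\ep\le1,\qquad\ep\ge K^*\rho\log(1/\rho).
\]
This property persists when $t$ decreases towards $s$. All estimates are uniform in admissible parameters. We write $w=z-y$, $\lambda=1+i\ep$, and
\[
\sigma=|w|^2+\rho^2|y|^2\ \text{ in case A},\qquad\sigma=0\ \text{ in case B}.
\]

Let $\cP$ be the class of smooth functions $p(z,y)$, depending on the parameters, such that $|\partial^\alpha_{z,y}p|\le C_\alpha(1+\sigma)^{M_\alpha}$ for all $\alpha$. Let $\cP_0$ consist of those $p\in\cP$ whose first derivatives lie in $\rho\jb y\cP$. Both are algebras, $\jb y^{-1}\in\cP$, and $\rho\cP\subset\cP_0$. In case A, $w_j$ and $\rho\jb y$ belong to $\cP$. For vectors and matrices, membership is meant entry by entry.

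We denote by $P[p]$ the operator \eqref{fund} with the additional factor $p(z,y)$ in the integrand. Since $\ep>0$, its kernel is a Schwartz function whenever all derivatives of $p$ grow at most polynomially.

We have $S=|w|^2/(2\rho)+S_1$, where
\[
S_1=\int_0^1(w\cdot\bA-\rho W)\,d\theta .
\]
Here and below the potentials under the integral sign are evaluated at $(s+\theta\rho,y+\theta w)$. Differentiation gives
\begin{equation}\label{hess}
\partial_{z_j}\partial_{y_k}S_1=\int_0^1\Big\{(1-\theta)\partial_k\bA_j-\theta\partial_j\bA_k+\theta(1-\theta)\big(w\cdot\partial_j\partial_k\bA-\rho\,\partial_j\partial_kW\big)\Big\}d\theta.
\end{equation}

\begin{lem}
We have
\begin{equation}\label{var}
\partial_zS_1=\bA(t,z)+\beta^+,\quad\partial_yS_1=-\bA(s,y)+\beta^-,\quad\beta^\pm=b^\pm w+\rho\jb yc^\pm,
\end{equation}
with vectors $c^\pm\in\cP$ and real matrices $b^\pm\in\jb y\cP$ such that $\rho b^\pm\in\cP_0$ and $\operatorname{tr}b^\pm\in\rho\cP$. In case A the matrices $b^\pm$ are antisymmetric. In case B they belong to $\cP$, and the derivatives of $S_1$ of orders $\ge2$ are bounded.
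\end{lem}

\begin{proof}
Put $\mathbf B_{jk}=\partial_j\bA_k-\partial_k\bA_j$, $\mathbf E=-\partial_t\bA-\nabla W$, $\theta^+=\theta$ and $\theta^-=1-\theta$. An integration by parts in $\theta$ gives the first two formulas, with
\[
\beta^\pm=\int_0^1\theta^\pm(\mathbf Bw+\rho\mathbf E)\,d\theta.
\]
In case A take $b^\pm=\int\theta^\pm\mathbf B\,d\theta$ and $\jb yc^\pm=\int\theta^\pm\mathbf E\,d\theta$. The assertions follow from \eqref{growth} and $\jb{y+\theta w}\le2\jb y\jb w$.

In case B, $\mathbf B$ and $\partial_z\mathbf E$ are bounded with all their derivatives. So $\mathbf E(\tau,y+\theta w)=\mathbf E(\tau,y)+E'w$ with a matrix $E'\in\cP$. Take $b^\pm=\int\theta^\pm(\mathbf B+\rho E')d\theta$ and $\jb yc^\pm=\int\theta^\pm\mathbf E(s+\theta\rho,y)d\theta$. For the last assertion we use the bound
\[
|w^{(j)}|\int_0^1\jb{y^{(j)}+\theta w^{(j)}}^{-1-\delta}d\theta\le\int_\R\jb\tau^{-1-\delta}d\tau
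\]
in the coordinates of each particle. It controls the contribution of $\tilde A$ to $S_1$, because $g$ decays and $\psi$ is bounded. It controls that of the external potentials through \eqref{var}, applied to those potentials alone. The remaining part of $W$ has bounded derivatives of orders $\ge2$.
\end{proof}

Put $Z_0(t)=\jb z$ and $Z_j(t)=D_j-\bA_j(t,z)$ for $1\le j\le d$.

\begin{lem}
Let $p\in\cP$.

(1) There are $p_k,p'\in\cP$ such that
\[
P[w_jp]=\rho\sum_{k=0}^dP[p_k]Z_k(s),\qquad P[w_jw_lp]=\rho\sum_{k=0}^dP[w_lp_k]Z_k(s)+\rho P[p'].
\]

(2) There is a matrix $R=(R_{jk})_{0\le j,k\le d}\in\cP_0$, independent of $p$, with
\begin{equation}\label{R}
\|R\|^2\le1+C(\rho+\ep^2+\sigma)\quad\text{where }\sigma\le1,
\end{equation}
such that
\begin{equation}\label{comm}
Z_j(t)P[p]=\sum_{k=0}^dP[R_{jk}p+p_{jk}]\,Z_k(s),\qquad p_{jk}\in\cP.
\end{equation}
If $p\in\cP_0$, then $p_{jk}\in\rho\cP$.
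\end{lem}

\begin{proof}
Put $\pi^+=\lambda w/\rho+\beta^+$ and $\pi^-=\lambda w/\rho-\beta^--i\ep\rho y$. For $j\ge1$, \eqref{var} and an integration by parts give
\begin{equation}\label{pi}
Z_j(t)P[p]=P[\pi_j^+p+D_{z_j}p],\qquad P[p]Z_j(s)=P[\pi_j^-p-D_{y_j}p].
\end{equation}
By Lemma 4.2, $\pi^\pm-\rho^{-1}(\lambda\pm\rho b^\pm)w\in\rho\jb y\cP$.

Let $Q=(\lambda-\rho b^-)^{-1}$. In case A the matrices $i\ep\pm\rho b^\pm$ are skew-Hermitian. Hence $\|Q\|\le1$ and
\[
\|\lambda+\rho b^+\|^2=1+\|i\ep+\rho b^+\|^2\le1+C(\ep^2+\rho^2+\sigma)\quad\text{where }\sigma\le1.
\]
In case B, for small $\rho^*$, we have $\|Q\|\le1+C\rho$ and $\|\lambda+\rho b^+\|\le|\lambda|+C\rho$. In both cases $Q\in\cP_0$, because $\partial Q=Q\,\partial(\rho b^-)\,Q$.

We now have $w=\rho Q\pi^-+\rho^2\jb yc$ with $c\in\cP$. By \eqref{pi},
\[
P[w_jp]=\rho\sum_{k=1}^d\Big(P[Q_{jk}p]Z_k(s)+P[D_{y_k}(Q_{jk}p)]\Big)+\rho^2P[c_jp]Z_0 .
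\]
Any $P[p'']$ equals $P[\jb y^{-1}p'']Z_0$, so this is the first formula in (1). The same identity with $w_lp$ in place of $p$ is the second.

For (2), let $R$ be block diagonal, with $R_{00}=1$ and with second block $R'=(\lambda+\rho b^+)Q$. Then \eqref{R} holds and $\pi^+-R'\pi^-\in\rho\jb y\cP$. For $j\ge1$,
\[
Z_j(t)P[p]-\sum_{k\ge1}P[R_{jk}p]Z_k(s)=P\Big[(\pi^+-R'\pi^-)_jp+D_{z_j}p+\sum_{k\ge1}D_{y_k}(R_{jk}p)\Big].
\]
The amplitude on the right lies in $\jb y\cP$, and in $\rho\jb y\cP$ if $p\in\cP_0$. It gives the term with $k=0$ in \eqref{comm}. For $j=0$ write $\jb z=\jb y+c'\cdot w$ with $c'\in\cP$, and apply (1).
\end{proof}

\section{The stability of the fundamental operator}

\begin{pro}
The constants $\rho^*$ and $K^*$ can be chosen so that the following holds for every square matrix $p\in\cP$. The operator $P[p]$ is uniformly bounded on $L^2$. If
\begin{equation}\label{hyp}
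\|p\|^2\le1+C(\rho+\ep^2+\sigma)\quad\text{where }\sigma\le1,
\end{equation}
then $\|P[p]\|\le1+C'(\rho+\ep^2)$.
\end{pro}

\begin{proof}
Every $p\in\cP$ satisfies \eqref{hyp} after division by a constant, so we assume \eqref{hyp}. Put $\kappa=\ep/\rho$. The convergence factor in \eqref{fund} is
\[
E_\kappa=\exp\{-\kappa(|w|^2+\rho^2|y|^2)/2\}.
\]
For every $\kappa'\ge0$ there is a Gaussian probability measure $\mu$ such that
\[
E_{\kappa'}=e^{-\kappa'\rho^2|y|^2/2}\int e^{i\xi\cdot z}e^{-i\xi\cdot y}d\mu(\xi).
\]
Therefore
\begin{equation}\label{schur}
\text{multiplying a kernel by $E_{\kappa'}$ does not increase the operator norm.}
\end{equation}
Note also that $|\lambda|^{d/2}\le1+C\ep^2$.

In case B apply Lemma 4.1 with $h=\rho$ and $\Psi=\rho S_1$. By Lemma 4.2 this is allowed for small $\rho^*$, and $J=1+O(\rho)$. The assertion then follows from \eqref{schur}.

Consider case A. Take $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\rho\le\delta\le1$ put
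\[
\Psi=\rho S_1\,\chi(|w|^2)\,\chi(\rho^2|y|^2/\delta^2).
\]
On its support $\rho\jb y\le2\delta$, so \eqref{growth} gives $|\partial^\alpha\Psi|\le C_\alpha\delta$ with $C_\alpha$ independent of $\delta$. Fix $\delta$ so that $\|\partial_z\partial_y\Psi\|\le1/2$. Set
\[
K^*=4(d+2)/\delta^2,
\]
and take $\rho^*\le\min(\delta,1/e)$ so small that the range \eqref{range} is not empty. Then $\kappa\ge K^*\log(1/\rho)\ge1$. Split $p=p_1+p_2$, where $p_1=p\,\chi(2\sigma/\delta^2)$.

On the support of $p_2$ we have $\sigma\ge\delta^2/2$. So the kernel of $P[p_2]$ is bounded by
\[
C\rho^{-d/2}(1+\sigma)^{M_0}e^{-\kappa\sigma/2}\le C\rho^{-d/2}e^{-\kappa\delta^2/8}e^{-|w|^2/8}\le C\rho\,e^{-|w|^2/8},
\]
and $\|P[p_2]\|\le C\rho$ by Young's inequality.

On the support of $p_1$ we have $\sigma\le\delta^2$ and $\Psi=\rho S_1$. There \eqref{hess} shows that $M=\partial_z\partial_y\Psi$ satisfies $\|M\|\le C\rho\jb y$. In the trace of \eqref{hess}, the first two terms give $\int_0^1(1-2\theta)\operatorname{div}\bA\,d\theta$. This is $O((\rho+|w|)\jb y)$, because $\int_0^1(1-2\theta)d\theta=0$. The other terms obey the same bound. Hence
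\[
|\operatorname{tr}M|+\|M\|^2\le C\rho\jb y(\rho+|w|+\rho\jb y)\le C(\rho^2+\sigma).
\]
Since $J=1-\operatorname{tr}M+O(\|M\|^2)$ and $J\ge2^{-d}$, we obtain $1/J\le1+C(\rho^2+\sigma)$. By \eqref{hyp} there is a constant $\kappa_0$ such that
\[
\|p_1E_{\kappa_0}\|^2/J\le1+C(\rho+\ep^2).
\]
The amplitude $p_1E_{\kappa_0}$ is uniformly bounded with all its derivatives. If $\kappa\ge\kappa_0$, apply Lemma 4.1 to it with $h=\rho$, and then \eqref{schur} with $\kappa'=\kappa-\kappa_0$. This gives $\|P[p_1]\|\le1+C(\rho+\ep^2)$. If $\kappa<\kappa_0$, then $\rho\ge e^{-\kappa_0/K^*}$, and Young's inequality gives $\|P[p_1]\|\le C\rho^{-d/2}\le C'\rho$.
\end{proof}

For a word $I=(j_1,\dots,j_r)$ with $0\le j_i\le d$ put $Z_I=Z_{j_1}\cdots Z_{j_r}$, and define
\[
\|f\|_{r,t}^2=\sum_I\|Z_I(t)f\|^2,
\]
the sum being over all words of length $r$. This norm is equivalent to $\|f\|_{B^r}$, uniformly in $t$. Indeed, \eqref{growth} gives $Z_I=\sum_{|\alpha|\le r}c_\alpha D^\alpha$ with $|c_\alpha|\le C\jb z^{r-|\alpha|}$. Conversely, $D_j=Z_j+\jb z^{-1}\bA_jZ_0$, and $\jb z^{-1}\bA_j$ is bounded with all its derivatives. So $\jb z^{r-|\alpha|}D^\alpha$ is a combination of the $Z_I$ with bounded coefficients.

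\begin{thm}
For admissible parameters and $r=0,1,2,\dots$,
\begin{equation}\label{stab}
\|\cC_\ep(t,s)f\|_{r,t}\le e^{C_r(\rho+\ep^2)}\|f\|_{r,s}.
\end{equation}
For $p\in\cP$ the operator $P[p]$ is uniformly bounded on $B^r$.
\end{thm}

\begin{proof}
Apply \eqref{comm} $r$ times, starting from $p=1$. At every stage the amplitudes stay in $\cP_0$. We obtain
\[
\big(Z_I(t)\cC_\ep(t,s)f\big)_I=P[R^{\otimes r}+\rho p']\,\big(Z_I(s)f\big)_I
\]
with a matrix $p'\in\cP$. By \eqref{R} this amplitude satisfies \eqref{hyp}, so Proposition 5.1 gives \eqref{stab}. If we start from an arbitrary $p\in\cP$, we obtain some matrix amplitude in $\cP$, and the second assertion follows.
\end{proof}

\section{The consistency of the fundamental operator}

\begin{thm}
Let $f\in\cS$. For admissible parameters,
\begin{equation}\label{cons}
\big\|(i\partial_t-H(t))\,\cC_\ep(t,s)f\big\|_{B^r}\le C_r(\rho+\ep)\|f\|_{B^{r+3}},
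\end{equation}
where $\ep$ is held fixed in the differentiation. Moreover $\cC_\ep(t,s)f\to f$ in $\cS$ as $t\downarrow s$.
\end{thm}

\begin{proof}
The kernel of $\cC_\ep(t,s)$ is $\Theta_\rho(w)\Gamma$, where
\begin{equation}\label{theta}
\Theta_\rho(w)=\Big(\frac\lambda{2\pi i\rho}\Big)^{d/2}e^{i\lambda|w|^2/(2\rho)}
\end{equation}
and $\Gamma=\exp(iS_1-\ep\rho|y|^2/2)$. We have $i\partial_\rho\Theta_\rho=(2\lambda)^{-1}D^2\Theta_\rho$ and $D\Theta_\rho=\lambda\rho^{-1}w\Theta_\rho$. Prolonging the straight line beyond its end point shows that
\[
(\partial_t+\rho^{-1}w\cdot\partial_z)S_1=\rho^{-1}w\cdot\bA(t,z)-W(t,z).
\]
By \eqref{var}, $Z_j(t)\Gamma=\beta_j^+\Gamma$ for $j\ge1$. Put $H_\ep(t)=(2\lambda)^{-1}\sum_{j\ge1}Z_j(t)^2+W$. These identities give
\begin{equation}\label{defect}
(i\partial_t-H_\ep(t))\,\cC_\ep(t,s)=-P\Big[\frac{i\ep}2|y|^2+\frac1{2\lambda}\big(|\beta^+|^2-i\operatorname{div}_z\beta^+\big)\Big].
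\end{equation}
By Lemma 4.2,
\[
|\beta^+|^2-i\operatorname{div}_z\beta^+=\sum_{j,k}w_jw_kp_{jk}+\jb y^2\Big(\sum_jw_jp_j+\rho p_0\Big)
\]
with coefficients in $\cP$. In case B the term $|b^+w|^2$ forms the first sum. In case A it is put in the second sum, since $w\in\cP$. Lemma 4.3(1) and Theorem 5.2 now show that the right side of \eqref{defect} has norm at most $C(\rho+\ep)$ from $B^{r+3}$ to $B^r$. Also $H-H_\ep$ has norm at most $C\ep$ from $B^{r+2}$ to $B^r$. This proves \eqref{cons}.

For the last assertion substitute $y=z-\sqrt\rho\,v$ in \eqref{fund}. Since $\ep>0$ and $\int\Theta_1dv=1$, dominated convergence gives pointwise convergence to $f$. The family is bounded in every $B^r$ by Theorem 5.2. By compactness it converges in every $B^r$.
\end{proof}

\section{The proof of Theorem 3.1}

Suppose first that all $\ep_l>0$. Every factor in \eqref{prod} has admissible parameters, and $\sum\ep_l^2\le T$. So (1) follows by multiplying the estimates \eqref{stab}.

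Let $f\in\cS$, $v_\Delta(t)=\cC_\Delta(t)f$ and $\gamma_\Delta=\max_l(\rho_l+\ep_l)$. By Theorem 6.1 and (1), $v_\Delta$ is continuous in $\cS$ and continuously differentiable between the points $\tau_l$, and $h_\Delta=(i\partial_t-H)v_\Delta$ satisfies
\begin{equation}\label{res}
\|h_\Delta(t)\|_{B^r}\le C_r\gamma_\Delta\|f\|_{B^{r+3}}.
\end{equation}
Since $H(t)$ is symmetric, any two approximations satisfy
\[
\|v_\Delta(t)-v_{\Delta'}(t)\|\le C(\gamma_\Delta+\gamma_{\Delta'})\|f\|_{B^3}.
\]
By (1) and interpolation, $v_\Delta$ converges uniformly in every $B^r$ as $|\Delta|\to0$. By \eqref{res} the limit solves the Schr\"odinger equation.

The same construction works from any initial time $s$. It gives operators $U(t,s)$ that are uniformly bounded on each $B^r$. Solutions with values in $\cS$ are unique, again by symmetry. Hence $U(t,s)U(s,s')=U(t,s')$, and so $\partial_sU(t,s)=iU(t,s)H(s)$ on $\cS$. Duhamel's formula
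\[
v_\Delta(t)-U(t,0)f=-i\int_0^tU(t,\tau)h_\Delta(\tau)\,d\tau
\]
and \eqref{res} prove (3) for $f\in\cS$, and by density for $f\in B^{r+3}$.

For $f\in B^r$ the uniform convergence follows from (1) and the density of $\cS$. The equation $u(t)=f-i\int_0^tH(\tau)u(\tau)d\tau$ passes to the limit in $B^{r-2}$. This proves (2).

It remains to allow $\ep_l=0$ in case B. For $f\in\cS$, $\cC_\ep(t,s)f\to\cC_0(t,s)f$ pointwise as $\ep\downarrow0$. By \eqref{stab} and compactness the convergence holds in every $B^r$. So $\cC_0(t,s)$ is bounded on $B^r$ and is the strong limit of $\cC_\ep(t,s)$. Letting the relevant $\ep_l$ tend to zero, we obtain (1) and (3), and then (2) by density. \qed

\section{The proof of Theorem 3.2}

We first find a caustic. Fix $k_0\in\Lambda_2'$. Let $y_0$ be the configuration in which all particles are at the origin, $a^{(1)}_{1k_0}=a_0$, and the other field variables vanish. Let $\hat e$ and $\hat k$ be the unit vectors of $\R^d$ that move the first particle in the directions $\vec e_1(k_0)$ and $k_0$. Put $z_0=y_0+\ell\hat e$. In case (1) we keep $|\ell|$ so small that the particles stay in the interior of the set where $g=1$.

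On the segment from $y_0$ to $z_0$ we have $k_0\cdot x^{(j)}=0$ for all $j$. So there the first derivatives of $\bA$ in the particle variables vanish, those in the field variables are bounded, and
\[
(\hat k\cdot\partial)^2(\hat e\cdot\bA)=-\alpha\psi(a_0),\qquad\alpha=\frac{\sqrt{8\pi}\,e_1|k_0|^2}{m_1^{3/2}|V|}\ne0.
\]
Put $\Sigma(z,y)=\rho S(\rho,0;z,y)$ and $M=\partial_z\partial_y\Sigma(z_0,y_0)$. By \eqref{hess},
\[
M=-I+M_\ell+O(\rho),\qquad M_\ell=\rho\ell\int_0^1\theta(1-\theta)\,(\hat e\cdot\bA)''(y_0+\theta\ell\hat e)\,d\theta.
\]
The matrix $M_\ell$ is symmetric, and $\hat k\cdot M_\ell\hat k=-\rho\ell\alpha\psi(a_0)/6$.

Choose $a_0$ and $\ell_0$ with $\rho\ell_0\alpha\psi(a_0)=-6$. In case (1) we fix a small $\ell_0$, so that $|a_0|$ is of order $1/\rho$. In case (3) we fix $a_0$ with $\psi(a_0)\ne0$, so that $|\ell_0|$ is of order $1/\rho$. The largest eigenvalue of $M_\ell$ is $0$ at $\ell=0$ and at least $1$ at $\ell=\ell_0$. So for some $\ell$ between them there is a unit vector $v$ with $M_\ell v=v$. Then
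\begin{equation}\label{null}
|Mv|+|{}^tMv|\le C\rho.
\end{equation}
In both cases $\rho\jb\ell\jb{a_0}\le C$. Hence the second and third derivatives of $\Sigma$ are bounded, uniformly in $\rho$, within distance $1$ of $(z_0,y_0)$.

Let
\[
\Omega=\{\zeta\in\R^d:\ |\zeta\cdot v|\le\delta\rho^{1/3},\ |\zeta-(\zeta\cdot v)v|\le\delta\rho^{1/2}\}.
\]
For $z\in z_0+\Omega$ and $y\in y_0+\Omega$, Taylor's formula and \eqref{null} give
\[
|\Sigma(z,y)-\Sigma(z_0,y)-\Sigma(z,y_0)+\Sigma(z_0,y_0)|\le C\delta^2\rho\le\rho,
\]
if $\delta$ is fixed small enough. Take $f(y)=e^{-i\Sigma(z_0,y)/\rho}\chi_\Omega(y-y_0)$. Here $\chi_\Omega$ is a fixed smooth bump function rescaled to $\Omega$, with $0\le\chi_\Omega\le1$ and $\chi_\Omega=1$ on $\Omega/2$.

For $z\in z_0+\Omega$ the phase of the integrand in \eqref{fund} differs by at most $1$ from a function of $z$ alone. The convergence factor is positive. In case (1) it is at least $e^{-C_0\ep/\rho}$, because $|w|$ and $\rho|y|$ are bounded, and in case (3) it is $1$. Therefore
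\[
|\cC_\ep(\rho,0)f(z)|\ge c\rho^{-d/2}|\Omega|e^{-C_0\ep/\rho}=c'\rho^{-1/6}e^{-C_0\ep/\rho}\qquad(z\in z_0+\Omega).
\]
Since $\|f\|\le|\Omega|^{1/2}$, this is \eqref{lower} for $r=0$.

In case (1) we also have $|z|\ge c/\rho$ on $z_0+\Omega$. On $y_0+\Omega$ we have $|y|\le C/\rho$, and all derivatives of $\Sigma(z_0,\cdot)$ of positive order are bounded. So $\|f\|_{B^r}\le C_r\rho^{-r}|\Omega|^{1/2}$, and \eqref{lower} follows for all $r$.

Now suppose that the statement in (2) is true, and fix $T$. By \eqref{lower} there are unit vectors $f_\rho\in B^r$ such that $f_\rho'=\cC_{\ep(\rho)}(\rho,0)f_\rho$ has norm at least $c\rho^{-1/42}$. Let $\Delta_\rho$ consist of the step $[0,\rho]$ followed by a subdivision of $[\rho,T]$ of mesh at most $\rho$. The Lagrangian does not depend on time. So, by the assumed convergence at time $T-\rho$, we can take the second part so fine that
\[
\|\cC_{\Delta_\rho}(T)f_\rho\|_{B^r}\ge\tfrac12\|U(T-\rho,0)f'_\rho\|_{B^r}\ge c\|f_\rho'\|_{B^r}.
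\]
For the last inequality, note that $U(t,0)^{-1}$ is the complex conjugate of the propagator with $\bA$ replaced by $-\bA$, and so is uniformly bounded on $B^r$. Thus the norms of the operators $\cC_{\Delta_\rho}(T)$ tend to infinity, while $|\Delta_\rho|\to0$. By the Banach--Steinhaus theorem this contradicts their strong convergence. The same argument applies in case (3). \qed

\section{The proof of Theorem 3.3}

In this section $d=3n$, $0<\rho\le1$, $0<\ep\le1$, and $\Theta_\rho$ is given by \eqref{theta}. We have
\begin{equation}\label{mom}
\int\Theta_\rho\,dw=1,\qquad\int|\Theta_\rho|\,|w|^j\,dw\le C\ep^{-d/2}(\rho/\ep)^{j/2}\quad(j=0,1,2).
\end{equation}
Put
\[
\eta=\sqrt\rho\,\ep^{-d/2-2},\qquad Y=e^{-i\rho H_0/\lambda},\qquad[f]_\theta=\big\|\min\{1,\theta\rho(H_0+1)\}^{1/2}f\big\|.
\]
We write $f=f'+f''$, where $f'$ is the part of $f$ in the spectral subspace $\rho(H_0+1)\le1$. Then
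\begin{equation}\label{split}
[f]_1^2=\rho\|f'\|_+^2+\|f''\|^2,\qquad\sqrt\rho\,\|f\|\le[f]_1\le\ep^{-1/2}[f]_\ep\le\sqrt\rho\,\|f\|_+ .
\end{equation}
Define the contractions $X(w)$ and the functions $W_w$ by
\[
X(w)f(z)=\cU(z,z-w)e^{-\ep\rho H_f/\lambda}f(z-w),\qquad W_w(z)=\int_0^1W(z-\theta w)\,d\theta.
\]
Then $\cK=\cK_\ep(\rho)$ equals $\cK^0+L$, where
\[
\cK^0=\int\Theta_\rho(w)X(w)\,dw,\qquad L=\int\Theta_\rho(w)\big(e^{-i\rho W_w}-1\big)X(w)\,dw.
\]

\begin{lem}
We have
\begin{gather}
\|(X(w)-1)f\|\le C(\sqrt\rho+|w|)\|f\|_+,\label{X}\\
\|(\cK^0-Y)f\|\le C\eta\sqrt\rho\,[f]_1.\label{K0}
\end{gather}
\end{lem}

\begin{proof}
We compute with vectors $u\in\mathcal F$ in the domain of all powers of $H_f$ and of the number operator, and with finite sums $f$ of products of such vectors with $C_0^\infty$ functions. These $f$ form a form core of $H_0$.

Put $b=\int_0^1w\cdot\bG(y+\theta w)d\theta$ and $\Gamma(z,y)=e^{i\Phi(b)}$. By \eqref{field} and \eqref{weyl},
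\begin{equation}\label{HG}
\|[H_f,\Gamma]u\|\le C\big(|w|\,\|F^{1/2}u\|+|w|^2\|u\|\big).
\end{equation}
The fields commute. So $\Gamma(q(t),y)e^{-itH_f}$ solves \eqref{forced} up to the error $-[H_f,\Gamma(q(t),y)]e^{-itH_f}$. Duhamel's formula gives
\begin{equation}\label{UG}
\|(\cU(z,y)-\Gamma e^{-i\rho H_f})u\|\le C\rho\big(|w|\,\|F^{1/2}u\|+|w|^2\|u\|\big).
\end{equation}
Note that $e^{-i\rho H_f}e^{-\ep\rho H_f/\lambda}=e^{-i\rho H_f/\lambda}$. For $|w|\ge1$, \eqref{X} is trivial. For $|w|\le1$ it follows from \eqref{UG} and the bounds
\begin{gather*}
\|(\Gamma-1)u\|\le C|w|\,\|F^{1/2}u\|,\qquad\|(e^{-i\rho H_f/\lambda}-1)u\|\le2\sqrt\rho\,\|F^{1/2}u\|,\\
\|f(\cdot-w)-f\|\le|w|\,\|\nabla f\|.
\end{gather*}

For $0<s\le\rho$ put $f_s=e^{-isH_f/\lambda}f$ and $v_s(z)=\int\Theta_s(z-y)\Gamma(z,y)f_s(y)dy$. The same three bounds and \eqref{mom} show that $v_s\to f$ as $s\to0$. As in Lemma 4.2, $(D_j-\bA_j(z))\Gamma=\Gamma\Phi(h_j)$, where
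\[
h_j=\sum_lw_l\int_0^1\theta\,(\partial_j\bG_l-\partial_l\bG_j)(y+\theta w)\,d\theta.
\]
By antisymmetry $\sum_jw_jh_j=0$, and $\|\omega^{-1/2}h_j\|+\|\omega^{-1/2}\partial_{z_j}h_j\|\le C|w|$. The first relation removes the cross term with $D\Theta_s$, and we find
\[
(i\partial_s-\lambda^{-1}H_0)v_s=-\frac1\lambda\int\Theta_s\Big\{[H_f,\Gamma]+\frac12\Gamma\sum_j\big(\Phi(h_j)^2-i\Phi(\partial_{z_j}h_j)\big)\Big\}f_s(y)\,dy.
\]
By \eqref{field}, \eqref{HG} and \eqref{mom}, the norm of this vector is at most $CI(s)$, where
\[
I(s)=\ep^{-d/2}\Big\{(s/\ep)^{1/2}\|F^{1/2}f_s\|+(s/\ep)\|Ff_s\|\Big\}.
\]
Since $e^{-isH_0/\lambda}$ is a contraction semigroup, $\|v_\rho-Yf\|\le C\int_0^\rho I(s)ds$. By \eqref{UG}, $\|\cK^0f-v_\rho\|\le C\rho I(\rho)$. Finally $\|F^{j/2}e^{-isH_f/\lambda}\|\le C(\ep s)^{-j/2}$, so
\[
I(s)\le C\ep^{-d/2-2}\min\{\|f\|,\sqrt s\,\|f\|_+\}.
\]
Thus $\|(\cK^0-Y)f\|\le C\eta\sqrt\rho\,\min\{\|f\|,\sqrt\rho\,\|f\|_+\}$, and by density this holds for all $f$. Applying it to $f'$ and $f''$ gives \eqref{K0}.
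\end{proof}

\begin{lem}
We have
\begin{gather}
\|Lf\|+\|L^*f\|\le C\eta\,[f]_1,\label{L1}\\
|(u,(L+i\rho W)f)|\le C\eta\rho\,\|u\|_+\|f\|_+.\label{L2}
\end{gather}
\end{lem}

\begin{proof}
We start from
\[
|(u,Lf)|\le\rho\int_0^1\!\!\iint|\Theta_\rho(w)|\,|W(z-\theta w)|\,\|u(z)\|_{\mathcal F}\,\|f(z-w)\|_{\mathcal F}\,dz\,dw\,d\theta.
\]
For fixed $w$ and $\theta$ we may apply \eqref{hardy} to either $f$ or $u$. This gives $\|Lf\|+\|L^*f\|\le C\rho\ep^{-d/2}\|f\|_+$.

Next, $W$ is even and homogeneous of degree $-1$. So \eqref{hardy}, applied to $|\Theta_\rho|^{1/2}$, gives
\[
\int|\Theta_\rho(w)|\,W(z\pm\theta w)^2dw\le C\rho^{-1}\ep^{-d/2}\qquad(\theta\ge1/2,\ z\in\R^d).
\]
Use the Schwarz inequality in $(z,w)$. For $\theta\ge1/2$ keep $W$ with $u$. For $\theta\le1/2$ keep it with $f$, writing $z-\theta w=y+(1-\theta)w$. This gives $\|L\|\le C\sqrt\rho\,\ep^{-d/2}$. The two bounds and \eqref{split} prove \eqref{L1}.

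For \eqref{L2} write
\begin{align*}
(e^{-i\rho W_w}-1)X(w)+i\rho W={}&(e^{-i\rho W_w}-1)(X(w)-1)\\
&+(e^{-i\rho W_w}-1+i\rho W_w)+i\rho(W-W_w).
\end{align*}
Almost everywhere $|W-W_w|\le|w|\int_0^1|\nabla W(\cdot-\theta w)|d\theta$. By \eqref{hardy} and \eqref{X}, the matrix elements of the three terms between $u$ and $f$ are at most $C\|u\|_+\|f\|_+$ times $\rho(\sqrt\rho+|w|)$, $\rho^2$ and $\rho|w|$, respectively. Integrate against $\Theta_\rho$ and use \eqref{mom}.
\end{proof}

\begin{pro}
There is $c_0>0$ such that, for $\eta\le c_0\ep$,
\begin{equation}\label{step}
\|\cK f+(\cK-e^{-i\rho H})v\|^2\le(1+\ep\rho)\|f\|^2+C\ep\rho\,\|v\|_+^2 .
\end{equation}
\end{pro}

\begin{proof}
We take $c_0\le1$. By \eqref{K0} and \eqref{L1}, $\|(\cK-Y)f\|\le C\eta[f]_1$. Write
\[
(f,Lf)=(f',Lf')+(f'',Lf')+(L^*f,f''),
\]
and note that $(f',i\rho Wf')$ is imaginary. Lemmas 9.1 and 9.2 and \eqref{split} then give $|\mathrm{Re}(f,(\cK-Y)f)|\le C\eta[f]_1^2$. By the spectral theorem,
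\[
\|(Y-1)f\|\le2[f]_1,\qquad\|Yf\|^2\le(f,e^{-\ep\rho H_0}f)\le(1+\ep\rho)\|f\|^2-\tfrac12[f]_\ep^2 .
\]
Expanding the square, we find $\|\cK f\|^2\le\|Yf\|^2+C\eta[f]_1^2$. Since $\eta[f]_1^2\le c_0[f]_\ep^2$, a small $c_0$ gives
\begin{equation}\label{diss}
\|\cK f\|^2\le(1+\ep\rho)\|f\|^2-\tfrac14[f]_\ep^2 .
\end{equation}
We also have $[\cK f]_\ep\le[Yf]_\ep+\|(\cK-Y)f\|\le C[f]_\ep$.

Next we show that, for all $u$,
\begin{equation}\label{weak}
|(u,(\cK-e^{-i\rho H})v)|\le C\sqrt{\ep\rho}\,[u]_\ep\|v\|_+ .
\end{equation}
Put $L'=e^{-i\rho H}-e^{-i\rho H_0}$, so that
\[
\cK-e^{-i\rho H}=(Y-e^{-i\rho H_0})+(\cK^0-Y)+(L-L').
\]
For $E\ge0$ we have $|e^{-i\rho E/\lambda}-e^{-i\rho E}|\le2\min\{1,\ep\rho E\}$. So the first term contributes at most $2[u]_\ep[v]_\ep$, which is as required.

For $L'$ we use $L'v=-i\int_0^\rho e^{-i(\rho-s)H_0}We^{-isH}v\,ds$, together with \eqref{hardy} and the bound $\|(e^{\pm isH}-1)v\|\le C\sqrt s\,\|v\|_+$, which holds for $H_0$ as well. These give
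\[
\|L'v\|\le C\rho\|v\|_+,\qquad|(u',(L'+i\rho W)v)|\le C\rho^{3/2}\|u'\|_+\|v\|_+ .
\]
Combine the second estimate with \eqref{L2} for $u'$, and the first with \eqref{L1} for $u''$. Then $|(u,(L-L')v)|\le C\eta\sqrt\rho\,[u]_1\|v\|_+$. By \eqref{K0} and \eqref{split}, $\cK^0-Y$ obeys the same bound. Since $\eta[u]_1\le\sqrt\ep\,[u]_\ep$, we obtain \eqref{weak}.

As $[u]_\ep\le\|u\|$, \eqref{weak} implies $\|(\cK-e^{-i\rho H})v\|^2\le C\ep\rho\|v\|_+^2$. By \eqref{diss}, and by \eqref{weak} with $u=\cK f$, the left side of \eqref{step} is at most
\[
(1+\ep\rho)\|f\|^2-\tfrac14[f]_\ep^2+C\sqrt{\ep\rho}\,[f]_\ep\|v\|_++C\ep\rho\|v\|_+^2 .
\]
Completing the square in $[f]_\ep$ proves \eqref{step}.
\end{proof}

We can now prove Theorem 3.3. If $K'$ is large, the condition $K'\rho^{1/(d+6)}\le\ep\le1$ implies $\rho\le1$ and $\eta\le c_0\ep$. Taking $v=0$ in \eqref{step} gives $\|\cK_\Delta\|\le e^{\gamma/2}$. For $f$ in the form domain put
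\[
v_l=e^{-i\tau_lH}f,\qquad f_l=\cK_{\ep_l}(\rho_l)\cdots\cK_{\ep_1}(\rho_1)f-v_l .
\]
Then $f_0=0$ and $f_l=\cK_{\ep_l}(\rho_l)f_{l-1}+(\cK_{\ep_l}(\rho_l)-e^{-i\rho_lH})v_{l-1}$. Since $\|v_l\|_+\le C\|f\|_+$, \eqref{step} yields
\[
\|f_l\|^2\le(1+\ep_l\rho_l)\|f_{l-1}\|^2+C\ep_l\rho_l\|f\|_+^2 .
\]
Hence $\|f_\nu\|^2\le C\gamma e^\gamma\|f\|_+^2$. Strong convergence follows from $\gamma\le T\max\ep_l$ and the density of the form domain. \qed

\end{document}
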